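# A short proof that hyperbolic polycurves are anabelian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlson proved that, for hyperbolic polycurves over a sub-$p$-adic field, isomorphisms of varieties correspond bijectively to isomorphisms of fundamental groups. We deduce this from Mochizuki's theorem on maps to curves by a short induction. The new step is one lemma: a class of top degree that is nonzero on a variety over a curve is detected on the generic fibre. The same induction gives Carlson's characterization of dominant maps to proper polycurves under a weaker hypothesis.

## 1. Introduction

A field is *sub-$p$-adic* if it embeds in a finitely generated extension of $\mathbb Q_p$. Finitely generated extensions of such fields are again sub-$p$-adic.

A *variety* is a separated, geometrically integral scheme of finite type over a field. We write $\Pi_V$ for the étale fundamental group of a connected scheme $V$, omitting base points. For a variety $X$ over $K$ we put $\Delta_X=\Pi_{X_{\bar K}}=\ker(\Pi_X\to G_K)$. Homomorphisms are continuous, and *open* means having open image. A $K$-morphism $f\colon X\to Y$ *induces* a homomorphism $\varphi\colon\Pi_X\to\Pi_Y$ over $G_K$ if $f_*$ is $\Delta_Y$-conjugate to $\varphi$.

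A *hyperbolic curve* over a scheme $S$ is a scheme $\bar C\smallsetminus D$. Here $\bar C\to S$ is a smooth proper curve with geometrically connected fibres of genus $g$, the divisor $D$ is finite étale of degree $r\ge0$ over $S$, and $2g-2+r>0$. A *hyperbolic polycurve* over $K$ is a variety admitting a tower of hyperbolic curves
$$Y=Y_n\to Y_{n-1}\to\dots\to Y_0=\operatorname{Spec}K. \tag{1}$$

**Theorem 1** (Carlson [C]). *Let $X$ and $Y$ be hyperbolic polycurves over a sub-$p$-adic field $K$. Then the natural map*
$$\operatorname{Isom}_K(X,Y)\longrightarrow \operatorname{Isom}_{G_K}(\Pi_X,\Pi_Y)/\operatorname{Inn}(\Delta_Y)$$
*is bijective.*

### Earlier work

Grothendieck [G] conjectured this over fields finitely generated over $\mathbb Q$. After work of Nakamura and Tamagawa on curves, Mochizuki [M] proved it in dimension at most two, and Hoshi [H] in dimension at most four. Schmidt and Stix [SS] treated strongly hyperbolic Artin neighbourhoods of any dimension over fields finitely generated over $\mathbb Q$. To our knowledge, Carlson's is the only previous proof of the general case.

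Mochizuki and Hoshi construct a morphism $X\to Y$ by climbing the tower (1). A morphism $X\to Y_i$ lifts to $Y_{i+1}$ provided that the fundamental group of its geometric generic fibre has nontrivial image in $\Pi_{Y_{i+1}}$. The difficulty is to prove this nontriviality. Without it, one faces a case of the section conjecture (see [N]).

Carlson overcomes the difficulty in three stages.

1. He produces log-canonical forms on étale covers of polycurves, using log-smooth compactifications, Fujita's semipositivity theorem and Riemann–Roch.
2. Over a $p$-adic field, he transports these forms by the Hodge–Tate decomposition for open varieties.
3. He reaches general sub-$p$-adic fields by spreading out and specializing fundamental groups and étale homotopy types.

### What is new

We also climb the tower, but we replace all three stages by an argument on cohomological dimension (Lemmas 3 and 4). It takes place over an algebraically closed field and treats proper and affine fibres together. Arithmetic enters only through Mochizuki's theorem on maps to curves, which Carlson's proof also uses. We use no result of [C], and we reprove the lifting step.

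Let $V$ be a connected noetherian scheme and $N$ a profinite group. Call a homomorphism $\psi\colon\Pi_V\to N$ **essential in degree $q$** if, for some finite $N$-module $A$, the map to étale cohomology
$$H^q(N,A)\longrightarrow H^q(V,\psi^*A)$$
is nonzero. The name is borrowed from Gromov's essential manifolds. The property is unchanged by composing $\psi$ with an automorphism of $N$, so base points do not matter.

For the tower (1), put $c_i=2$ if $Y_i\to Y_{i-1}$ is proper and $c_i=1$ otherwise. Put $d(Y)=c_1+\dots+c_n$. Our induction proves the following new criterion, from which Theorem 1 follows in a few lines.

**Theorem 2.** *Let $K$ be sub-$p$-adic, $X$ a smooth variety and $Y$ a hyperbolic polycurve over $K$. Let $\varphi\colon\Pi_X\to\Pi_Y$ be an open homomorphism over $G_K$ whose restriction $\Pi_{X_{\bar K}}\to\Delta_Y$ is essential in degree $d(Y)$. Then $\varphi$ is induced by a unique dominant $K$-morphism $X\to Y$.*

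In §6 we also recover the two theorems on dominant maps stated in the introduction of [C]. We do not treat Carlson's supplementary variant phrased in terms of Hodge–Tate injectivity.

## 2. Quoted results

All schemes are in characteristic zero. The one deep input is the following.

**Mochizuki's theorem** ([M, Theorem A]; see also [H, Theorem 3.3]). *Let $V$ be a smooth variety and $C$ a hyperbolic curve over a sub-$p$-adic field $L$. Every open homomorphism $\Pi_V\to\Pi_C$ over $G_L$ is induced by a unique dominant $L$-morphism $V\to C$.*

We also use four standard facts.

**(F1)** The absolute Galois group of the function field of a normal integral scheme surjects onto its fundamental group. Hence dominant morphisms of normal varieties induce open homomorphisms. For a smooth variety $V$, the group $\Delta_V$ is topologically finitely generated.

**(F2)** Let $C$ be a hyperbolic curve over an algebraically closed field, and let $\Gamma=\Pi_C$. Put $c=2$ if $C$ is proper and $c=1$ otherwise.

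- We have $H^a(C,\mathcal F)=0$ for $a>c$ and every torsion sheaf $\mathcal F$ [SGA4, IX, §5].
- We have $\operatorname{cd}\Gamma=c$, and $H^c(U,\mathbb F_2)$ is finite and nonzero for every open subgroup $U\subset\Gamma$.
- The group $\Gamma$ is infinite, and the inertia group of each cusp is isomorphic to $\hat{\mathbb Z}$.
- The group $\Gamma$ is *slim*: open subgroups have trivial centralizer. It is *elastic*: a nontrivial, topologically finitely generated closed subgroup that is normal in an open subgroup is itself open [H, Proposition 2.4].

**(F3)** Let $S$ be connected, noetherian, separated and normal. Let $C\to S$ be a hyperbolic curve and $\Gamma$ the fundamental group of a geometric fibre. Then
$$1\to\Gamma\to\Pi_C\to\Pi_S\to1$$
is exact [H, Proposition 2.4]. Consequently $\Pi_{C\times_SS'}=\Pi_C\times_{\Pi_S}\Pi_{S'}$ for any $S'\to S$ with $S'$ of the same kind.

**(F4)** A hyperbolic polycurve $X$ is a $K(\pi,1)$. That is, $H^*(\Delta_X,A)\to H^*(X_{\bar K},A)$ is bijective for every finite $\Delta_X$-module $A$.

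Fact (F4) is Artin's classical argument [SGA4, XI, §4]; compare [SS, Proposition 2.8]. One reduces to $\mathbb C$, where $X$ is an iterated bundle of aspherical surfaces. Its topological fundamental group is then an iterated extension of finitely generated free groups and surface groups, so it is good in the sense of Serre [Se, I, §2.6].

For the tower (1), put
$$N_i=\ker(\Pi_Y\to\Pi_{Y_i}),\qquad \Gamma_i=N_{i-1}/N_i,\qquad d_i=c_{i+1}+\dots+c_n .$$
Thus $N_0=\Delta_Y$, $N_n=1$ and $d_0=d(Y)$. By (F3), $\Gamma_i$ is the fundamental group of a geometric fibre of $Y_i\to Y_{i-1}$. Each $\Delta_{Y_i}$ is an iterated extension of slim groups, and is therefore slim.

## 3. Top cohomology

The first lemma is a standard computation.

**Lemma 3.** *We have $\operatorname{cd}N_i\le d_i$. Moreover $H^{d(Y)}(\Delta_Y,A)\ne0$ for some finite $\Delta_Y$-module $A$.*

*Proof.* The bound holds because cohomological dimension is subadditive in extensions.

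By descending induction we find open subgroups $U_i\subset N_i$ such that $B_i=H^{d_i}(U_i,\mathbb F_2)$ is finite and nonzero. Start with $U_n=1$. Given $U_i$, choose an open subgroup $U\subset N_{i-1}$ with $U\cap N_i=U_i$. Let $U_{i-1}\supset U_i$ be the kernel of the action of $U$ on the finite group $B_i$. Then $U_{i-1}/U_i$ is open in $\Gamma_i$, and the top corner of the Hochschild–Serre spectral sequence gives
$$B_{i-1}=H^{c_i}(U_{i-1}/U_i,\mathbb F_2)\otimes B_i .$$
This is finite and nonzero by (F2). By Shapiro's lemma, $A=\mathbb F_2[\Delta_Y/U_0]$ has the required property. ∎

The next lemma is the heart of the proof. It assumes neither smoothness nor properness of $h$. Bad fibres do no harm, because sheaves supported at closed points have no higher cohomology.

**Lemma 4.** *Let $C$ be a hyperbolic curve over an algebraically closed field $k$, with $c$ as in (F2). Let*
$$1\to M\to N\to\Pi_C\to1$$
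*be an exact sequence of profinite groups with $\operatorname{cd}M\le m$. Let $h\colon V\to C$ be a morphism of $k$-varieties and $\psi\colon\Pi_V\to N$ a lift of $h_*$.*

*If $\psi$ is essential in degree $m+c$, then for some connected component $F$ of the geometric generic fibre of $h$, the restriction $\Pi_F\to M$ is essential in degree $m$.*

*Proof.* Let $A$ be a finite $N$-module. Since $\psi$ lifts $h_*$, there is a morphism from the Hochschild–Serre spectral sequence to the Leray spectral sequence of $h$:
$$\begin{array}{ccc}
E_2^{a,b}=H^a\big(\Pi_C,H^b(M,A)\big)&\Longrightarrow&H^{a+b}(N,A)\\
\downarrow&&\downarrow\\
{}'E_2^{a,b}=H^a\big(C,R^bh_*\psi^*A\big)&\Longrightarrow&H^{a+b}(V,\psi^*A).
\end{array}$$

To construct it, write $\underline B$ for the sheaf on $C$ attached to a discrete $\Pi_C$-module $B$. Take injective resolutions $A\to I^\bullet$ and $\psi^*A\to J^\bullet$. As $\psi^*$ is exact, there is a map of resolutions $\psi^*I^\bullet\to J^\bullet$. Restricting to $M$-invariants and using adjunction gives a map of complexes $\underline{(I^\bullet)^M}\to h_*J^\bullet$. Now pass to the hypercohomology spectral sequences.

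The map on $E_2$ is thus induced by maps of sheaves
$$\beta^b\colon\underline{H^b(M,A)}\longrightarrow R^bh_*\psi^*A .$$
The strict localization of $C$ at the geometric generic point $\bar\eta$ is $\bar\eta$ itself. So the stalk of $\beta^m$ there is the pullback map
$$H^m(M,A)\longrightarrow H^m(V_{\bar\eta},\psi^*A)=\bigoplus_F H^m(F,\psi^*A).$$

Suppose that no $\Pi_F\to M$ is essential in degree $m$. Then the image of $\beta^m$ has zero generic stalk, so it is a direct sum of skyscraper sheaves. Since $c\ge1$, we get $H^c(C,\operatorname{im}\beta^m)=0$. Hence $E_2^{c,m}\to{}'E_2^{c,m}$ is zero, and so is $E_\infty^{c,m}\to{}'E_\infty^{c,m}$.

Now consider the filtrations on the abutments.

- Since $E_2^{a,b}=0$ for $b>m$, we have $H^{m+c}(N,A)=\operatorname{Fil}^cH^{m+c}(N,A)$.
- Since ${}'E_2^{a,b}=0$ for $a>c$, we have $\operatorname{Fil}^{c+1}H^{m+c}(V,\psi^*A)=0$.

The map $H^{m+c}(N,A)\to H^{m+c}(V,\psi^*A)$ respects the filtrations and vanishes on $\operatorname{gr}^c$, so it is zero. This holds for every $A$, so $\psi$ is not essential in degree $m+c$. ∎

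## 4. Lifting through one curve

The results of this section are due to Mochizuki and Hoshi; see [H, Lemma 2.10 and §3]. We include proofs for completeness.

Let $X$ be a smooth variety and $Y$ a hyperbolic polycurve over a sub-$p$-adic field $K$. Let $\varphi\colon\Pi_X\to\Pi_Y$ be an open homomorphism over $G_K$, with projections $\varphi_i\colon\Pi_X\to\Pi_{Y_i}$.

**Lemma 5.** *Let $f\colon X\dashrightarrow Y$ be a rational map over $K$ which, on the generic point, induces the composite of $G_{K(X)}\to\Pi_X$ with $\varphi$. Then $f$ is a morphism, and it induces $\varphi$.*

*Proof.* Let $Z$ be the normalization of the closure of the graph of $f$ in $X\times_KY$, with projections $u\colon Z\to X$ and $v\colon Z\to Y$. Since $G_{K(X)}$ surjects onto $\Pi_Z$, we have $v_*=\varphi u_*$. This gives:

$(*)$ If $B$ is a connected $Z$-scheme and $\Pi_B\to\Pi_X$ is trivial, then $\Pi_B\to\Pi_{Y_j}$ is trivial for all $j$.

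As $u$ is birational and $X$ is normal, it suffices to show that $u$ is quasi-finite and proper.

*Quasi-finiteness.* Otherwise some geometric fibre of $u$ receives a nonconstant map from a smooth connected curve $B$. Since $Z\to X\times_KY$ is finite, $B$ maps nonconstantly to $Y$. Take the least $j$ for which it maps nonconstantly to $Y_j$. Then $B$ dominates a geometric fibre of $Y_j\to Y_{j-1}$. So $\Pi_B$ has open image in the infinite group $\Gamma_j\subset\Pi_{Y_j}$, contradicting $(*)$.

*Properness.* It suffices to check the valuative criterion for $R=k[[t]]$ with $k$ algebraically closed. Put $B=\operatorname{Spec}k((t))$, and let $B\to Z$ be a point whose image in $X$ extends over $R$. Since $\operatorname{Spec}R$ is simply connected, $(*)$ applies. Since $Z\to X\times_KY$ is finite, we need only extend $B\to Y$ over $R$.

Suppose that $B\to Y_{j-1}$ has been extended, and pull $Y_j$ back to a hyperbolic curve $C=\bar C\smallsetminus D$ over $R$. By (F3), $\Pi_C=\Gamma_j\subset\Pi_{Y_j}$, so $\Pi_B\to\Pi_C$ is trivial. The point $B\to C$ extends to a section of $\bar C$. If this section met $D$, with multiplicity $e>0$, then by Abhyankar's lemma the image of $\Pi_B$ would be the subgroup $e\hat{\mathbb Z}\neq0$ of a cuspidal inertia group. So the section lies in $C$, and $B\to Y_j$ extends. Induction on $j$ finishes the proof. ∎

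Suppose that a dominant morphism $f_i\colon X\to Y_i$ induces $\varphi_i$. A *generic component* of $f_i$ is a connected component $F$ of $X\times_{Y_i}\operatorname{Spec}k$, where $k$ is an algebraic closure of $K(Y_i)$. Since $F\to Y_i$ factors through $\operatorname{Spec}k$, the homomorphism $\varphi$ maps $\Pi_F$ into $N_i$.

**Lemma 6.** *In this situation, let $i<n$ and suppose that the image of $\Pi_F\to N_i$ is not contained in $N_{i+1}$. Then there is a unique dominant morphism $f_{i+1}\colon X\to Y_{i+1}$ that lifts $f_i$ and induces $\varphi_{i+1}$.*

*Proof.* Let $X'$ be the generic fibre of $f_i$, and let $L$ be the algebraic closure of $K(Y_i)$ in $K(X)$. Then $L$ is sub-$p$-adic, $X'$ is a smooth variety over $L$, and $F=X'\otimes_Lk$ for some embedding $L\to k$.

Put $C=Y_{i+1}\times_{Y_i}\operatorname{Spec}L$. After conjugating $\varphi$ we may assume that $\varphi_i=f_{i*}$. By (F3), $\varphi_{i+1}$ then gives a homomorphism over $G_L$,
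$$\theta\colon\Pi_{X'}\longrightarrow\Pi_{Y_{i+1}}\times_{\Pi_{Y_i}}G_L=\Pi_C .$$

The closed subgroup $H=\theta(\Pi_F)$ of $\Delta_C=\Gamma_{i+1}$ is nontrivial by hypothesis, and topologically finitely generated by (F1). The group $\Pi_F=\Delta_{X'}$ is normal in $\Pi_{X'}$, which surjects onto $\Pi_X$ by (F1). Hence $H$ is normal in the open subgroup $\Gamma_{i+1}\cap\varphi_{i+1}(\Pi_X)$ of $\Gamma_{i+1}$. By elasticity $H$ is open, so $\theta$ is open.

By Mochizuki's theorem, $\theta$ is induced by a dominant $L$-morphism $X'\to C$. This gives a dominant rational map $X\dashrightarrow Y_{i+1}$ over $Y_i$. By Lemma 5, applied to $Y_{i+1}$, it is a morphism inducing $\varphi_{i+1}$.

For uniqueness, two such lifts give dominant $L$-morphisms $h,h'\colon X'\to C$. The resulting maps $\Pi_{X'}\to\Pi_{Y_{i+1}}$ are conjugate by some $\delta\in\Delta_{Y_{i+1}}$. They have the same projection to $\Pi_{Y_i}$, and this projection is open. So the image of $\delta$ in the slim group $\Delta_{Y_i}$ centralizes an open subgroup, and is trivial. Thus $\delta\in\Delta_C$, and $h=h'$ by Mochizuki's theorem. ∎

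## 5. Proofs of the theorems

*Proof of Theorem 2.* We prove the following by induction on $i$.

> $P(i)$: There is a unique dominant $K$-morphism $f_i\colon X\to Y_i$ inducing $\varphi_i$. It has a generic component $F$ for which $\Pi_F\to N_i$ is essential in degree $d_i$.

The statement $P(0)$ is the hypothesis, and $P(n)$ contains the conclusion. Assume $P(i)$ with $i<n$.

By Lemma 3, $\operatorname{cd}N_{i+1}\le d_{i+1}<d_i$. So the map $\Pi_F\to N_i$, being essential in degree $d_i$, does not factor through $N_{i+1}$. Lemma 6 therefore gives $f_{i+1}$. Any dominant morphism inducing $\varphi_{i+1}$ lifts $f_i$, by the uniqueness in $P(i)$, and hence equals $f_{i+1}$.

Let $k$ be the algebraic closure of $K(Y_i)$ used to define $F$, and put $C=Y_{i+1}\times_{Y_i}\operatorname{Spec}k$. Then $f_{i+1}$ gives a morphism $h\colon F\to C$. Since $f_{i+1}$ induces $\varphi_{i+1}$, the map $\Pi_F\to N_i$ lifts $h_*$ in the exact sequence
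$$1\to N_{i+1}\to N_i\to\Pi_C\to1 .$$

As $d_i=d_{i+1}+c_{i+1}$, Lemma 4 gives a component $F'$ of the geometric generic fibre of $h$ such that $\Pi_{F'}\to N_{i+1}$ is essential in degree $d_{i+1}$. Finally, $F$ is open and closed in $X\times_{Y_{i+1}}C$, and the geometric generic point of $C$ is a geometric generic point of $Y_{i+1}$. So $F'$ is a generic component of $f_{i+1}$. This proves $P(i+1)$. ∎

*Proof of Theorem 1.* Let $\varphi\colon\Pi_X\to\Pi_Y$ be an isomorphism over $G_K$. By (F4), the map $H^*(\Delta_Y,A)\to H^*(X_{\bar K},\varphi^*A)$ is bijective for every finite module $A$. By Lemma 3, $\varphi|_{\Delta_X}$ is therefore essential in degree $d(Y)$. By Theorem 2, $\varphi$ is induced by a unique dominant morphism $f\colon X\to Y$. In particular, the map in Theorem 1 is injective.

Likewise, $\varphi^{-1}$ is induced by a dominant morphism $g\colon Y\to X$. The dominant morphisms $gf$ and $fg$ induce the identities of $\Pi_X$ and $\Pi_Y$. By the uniqueness just proved, applied to these identities, $gf=\mathrm{id}_X$ and $fg=\mathrm{id}_Y$. So $f$ is an isomorphism. ∎

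## 6. Dominant maps to proper polycurves

This section is not needed for Theorem 1. Carlson characterizes dominant maps by injectivity on cohomology in all degrees, for all primes, and on all finite étale covers. We show that one degree and one prime suffice, and that no covers are needed.

**Corollary 7.** *Let $K$ be sub-$p$-adic, $X$ a smooth proper variety and $Y$ a proper hyperbolic polycurve of dimension $n$ over $K$. Fix a prime $\ell$. For an open homomorphism $\varphi\colon\Pi_X\to\Pi_Y$ over $G_K$, the following are equivalent.*

- (a) *$\varphi$ is induced by a dominant $K$-morphism.*
- (b) *The map $H^{2n}(\Delta_Y,\mathbb Q_\ell)\to H^{2n}(X_{\bar K},\mathbb Q_\ell)$ is nonzero.*
- (c) *For every prime $\ell'$ and every open subgroup $U\subset\Delta_Y$, the map $H^*(U,\mathbb Q_{\ell'})\to H^*(X_U,\mathbb Q_{\ell'})$ is injective. Here $X_U\to X_{\bar K}$ is the cover defined by $\varphi^{-1}(U)$.*

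*The morphism in (a) is unique. If $X$ is a $K(\pi,1)$, or if $n\le2$, these conditions are also equivalent to:*

- (d) *The map $H^*(\Delta_Y,\mathbb Q_\ell)\to H^*(\Delta_X,\mathbb Q_\ell)$ is injective.*

*Proof.* A surjective morphism of smooth proper varieties is injective on rational cohomology [K, Proposition 1.2.4]. With (F4), this gives (a)⇒(c). Since $H^{2n}(\Delta_Y,\mathbb Q_\ell)=H^{2n}(Y_{\bar K},\mathbb Q_\ell)\ne0$, we have (c)⇒(b).

If (b) holds, the same map with coefficients $\mathbb Z/\ell^r$ is nonzero for some $r$. As $d(Y)=2n$, Theorem 2 gives (a) and uniqueness.

Clearly (c)⇒(d), and (d)⇒(b) when $X$ is a $K(\pi,1)$. For $n=1$, condition (a) always holds by Mochizuki's theorem. It remains to prove (d)⇒(a) for $n=2$.

Mochizuki's theorem gives $f_1\colon X\to Y_1$. Let $X_{\bar K}\to T\to Y_{1,\bar K}$ be the Stein factorization. The geometric generic fibre $F$ of $X_{\bar K}\to T$ is a generic component of $f_1$. By Lemma 6, it suffices to show that $\Pi_F\to\Delta_Y$ is nontrivial.

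Suppose that it is trivial. Let $T^\circ\subset T$ be a dense open set over which $X_{\bar K}\to T$ is smooth, and let $X^\circ$ be its preimage. The sequence $\Pi_F\to\Pi_{X^\circ}\to\Pi_{T^\circ}\to1$ is exact [SGA1, X, 1.4]. So $\Pi_{X^\circ}\to\Delta_Y$ factors through a map $\rho\colon\Pi_{T^\circ}\to\Delta_Y$.

Let $t\in T\smallsetminus T^\circ$. The inertia group of a component of the fibre over $t$ dies in $\Delta_X$, and it maps onto an open subgroup of the inertia group $I_t$. Thus $\rho(I_t)$ is finite. It is trivial, because $\Delta_Y$ has finite cohomological dimension and so is torsion-free.

Hence $\Delta_X\to\Delta_Y$ factors through $\Pi_T$, and the map in (d) has rank at most one in degree two. But $\dim H^2(Y_{\bar K},\mathbb Q_\ell)\ge2$, since an ample class and the class of a fibre of $Y\to Y_1$ are independent. This contradicts (d). ∎

Carlson's condition "stably cohomologically injective" on $\varphi$ follows from (c) and implies (d). So Corollary 7 contains his theorem on dominant maps for fundamental groups, including its clause for $\dim Y\le2$.

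Since $Y$ is a $K(\pi,1)$, homotopy classes of maps from the étale homotopy type of $X$ to that of $Y$ over $BG_K$ are the $\Delta_Y$-conjugacy classes of homomorphisms $\Pi_X\to\Pi_Y$ over $G_K$ (compare [SS, §2]). Under this identification, his theorem for étale homotopy types is the equivalence of (a) and (c), together with uniqueness.
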